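\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Bot}{\mathrm{Bot}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Prof}{\mathcal{P}}

\title{The Minimal Obstructions to $k$-Leaf Powers are\\ Exponentially Many but Finitely Generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a $k$-leaf power if its vertices can be made the leaves of a tree in such a way that adjacency means distance at most $k$. Dupr\'e la Tour, Lafond, Ndiaye and Vetta showed that, for $k\ge5$, this class has infinitely many minimal forbidden induced subgraphs that are strongly chordal. We prove that the number of minimal forbidden induced subgraphs with at most $n$ vertices is $k^{\Theta(n)}$. The lower bound is attained by interval graphs that are $\ell$-leaf powers for every $\ell>k$. In the other direction, we prove that every minimal forbidden induced subgraph has maximum degree $2^{O(k^3)}$, and that the chordal ones are generated from finitely many graphs by finitely many replacement rules. The same method recognizes $k$-leaf powers in time $2^{O(k^2)}n^{O(1)}$, which answers a question of Lafond.
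\end{abstract}

\section{Introduction}

Suppose we are told which pairs of species are closely related, and we want an evolutionary tree that accounts for this information. Nishimura, Ragde and Thilikos~\cite{NRT} formalized the task as follows. A \emph{$k$-leaf root} of a graph $G$ is a tree with leaf set $V(G)$ in which two leaves are within distance $k$ exactly when they are adjacent in $G$. A graph with such a root is a \emph{$k$-leaf power}, and $\L(k)$ denotes the class of these graphs.

The class $\L(k)$ is hereditary. It is therefore determined by its \emph{$k$-obstructions}, the graphs outside $\L(k)$ whose proper induced subgraphs all lie in $\L(k)$. In this paper we count the $k$-obstructions and give a finite description of them.

\subsection{Background}

We first recall what is known about characterizations. Leaf powers are strongly chordal, and they include all interval graphs~\cite{BHMW}. For $k\le4$ there are only finitely many chordal $k$-obstructions~\cite{DGHN,BL,BLS}, and for $k=5$ finitely many of the chordal ones are distance-hereditary~\cite{BLR}. For the union of all the classes $\L(k)$, Lafond~\cite{Laf17} found infinitely many strongly chordal obstructions.

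The work closest to ours is that of Dupr\'e la Tour, Lafond, Ndiaye and Vetta~\cite{DLNV}. They proved that there are infinitely many strongly chordal $k$-obstructions for each $k\ge5$. Their proof builds one chain of gadgets of each length and extracts an obstruction from it. They asked whether the obstructions form a family that is infinite but easy to describe. They also asked what happens within subclasses, such as interval graphs and rooted directed path graphs.

We turn to recognition. Polynomial algorithms for $k=5$ and $k=6$ are due to Chang and Ko~\cite{CK} and Ducoffe~\cite{Duc}. Eppstein and Havvaei~\cite{EH} showed that the problem is fixed-parameter tractable in $k$ and the degeneracy together. For general graphs, Lafond~\cite{Laf23} obtained time $n^{f(k)}$, where $f$ is a tower function. When $k$ is part of the input the problem is NP-complete~\cite{DLN}. Both~\cite{Laf23} and~\cite{DLN} leave open whether it is fixed-parameter tractable in $k$ alone.

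\subsection{Overview and Results}

Our main theorem counts the obstructions up to isomorphism. It is tight up to an absolute constant in the exponent.

\begin{theorem}\label{thm:main}
There are absolute constants $c_1,c_2>0$ such that, for all $k\ge5$ and $n\ge c_2k$, the number of $k$-obstructions with at most $n$ vertices lies between $k^{c_1n}$ and $k^{c_2n}$. The lower bound holds even for the $k$-obstructions that are interval graphs and belong to $\L(\ell)$ for every $\ell>k$.
\end{theorem}

A list of forbidden induced subgraphs that defines $\L(k)$ within a hereditary class must include every $k$-obstruction in that class. So Theorem~\ref{thm:main} contains the main theorem of~\cite{DLNV}. It also rules out a finite list within interval graphs, within rooted directed path graphs, within leaf powers, and even within $\L(k+1)$.

The obstructions we construct are long and thin. The next theorem shows that every large obstruction must be.

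\begin{theorem}\label{thm:degree}
For $k\ge3$, every $k$-obstruction has maximum degree $2^{O(k^3)}$. Consequently, $\L(k)$ is defined by finitely many forbidden induced subgraphs within any hereditary class that excludes a path, for example within split graphs.
\end{theorem}

This leads to a finite description of the obstructions. A \emph{fragment} is a chordal graph $H$ with a nonempty ordered clique $Z$. A \emph{rule} is a pair of fragments $(H,Z)\to(H',Z')$ with $|Z|=|Z'|$. To apply it to a graph, find an induced copy of $H$ in which only vertices of $Z$ have neighbors outside the copy. Then replace the copy by $H'$, giving the $i$-th vertex of $Z'$ the outside neighbors of the $i$-th vertex of $Z$.

\begin{theorem}\label{thm:rules}
Given $k\ge3$, one can compute a finite set $\mathcal B_k$ of graphs and a finite set $\mathcal R_k$ of rules such that the chordal $k$-obstructions are exactly the graphs obtained from $\mathcal B_k$ by repeatedly applying rules of $\mathcal R_k$. Thus a graph is a $k$-leaf power if and only if it is chordal and contains none of these graphs as an induced subgraph.
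\end{theorem}

The lemma behind these two theorems also settles the parameterized complexity of recognition.

\begin{theorem}\label{thm:fpt}
Given $k\ge3$ and an $n$-vertex graph, one can find a $k$-leaf root, or decide that there is none, in time $2^{O(k^2)}n^{O(1)}$.
\end{theorem}

Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from three lemmas about gadgets, which are proved in Section~\ref{sec:gadgets}. The scheme of joining a top gadget, interior gadgets and a bottom gadget in series is taken from~\cite{DLNV}, as is the use of parity to pass a constraint along the chain. The new ingredient is a large supply of interchangeable interior gadgets, all of them interval graphs. Section~\ref{sec:structure} proves Theorems~\ref{thm:degree} and~\ref{thm:rules}, and Section~\ref{sec:fpt} proves Theorem~\ref{thm:fpt}.

\section{The Main Theorem Modulo Three Gadget Lemmas}\label{sec:proof}

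\subsection{Preliminaries}

Throughout, $K=k-2$. Graphs have \emph{vertices} and trees have \emph{nodes}. For $J\ge1$, a \emph{$J$-model} of $G$ is a tree with a placement of the vertices of $G$ at its nodes, such that distinct vertices $u,v$ are adjacent if and only if their distance $d(u,v)$ in the tree is at most $J$. Several vertices may share a node. A \emph{model} is a $K$-model.

As is well known, $G\in\L(J+2)$ if and only if $G$ has a $J$-model. In one direction, move each leaf of a root to its neighbor. In the other, move each vertex to a new pendant node and prune unused branches. The latter move also turns a $J$-model into a $(J+2)$-model, adding $2$ to all distances between vertices. We call this \emph{lifting}.

The class $\L(k)$ is closed under disjoint unions and under adding true twins, so obstructions are connected and have no true twins. Leaf powers are chordal, so an obstruction is either a cycle or chordal.

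For any nodes of a tree, $d(u,v)+d(v,w)+d(u,w)$ is even, and the four-point condition~\cite{Bun} holds:
\begin{equation}\label{eq:four}
d(u,v)+d(w,x)\le\max\{d(u,w)+d(v,x),\ d(u,x)+d(v,w)\}.
\end{equation}
Given a $J$-model, let $m(v)$ be the least distance from $v$ to another vertex, or $\infty$ if there is none.

\begin{lemma}\label{lem:glue}
Let $G$ be the union of two graphs $G_1,G_2$ that share a single vertex $v$, and let $m_i$ denote $m$ computed in $G_i$. Every $J$-model of $G$ satisfies $m_1(v)+m_2(v)>J$. Conversely, $J$-models of $G_1$ and $G_2$ that satisfy this inequality combine into a $J$-model of $G$, in which $m(u)=m_i(u)$ for all $u\in V(G_i)\setminus\{v\}$.
\end{lemma}
\begin{proof}
There is no edge between $G_1-v$ and $G_2-v$, so the first statement follows from the triangle inequality. For the second, identify the two nodes carrying $v$. Every path between the two sides then passes through this node.
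\end{proof}

\subsection{Counting the Obstructions}

Let $k\ge5$, so $K\ge3$. A \emph{top gadget} is a graph with a terminal vertex $b$. A \emph{bottom gadget} has a terminal $t$, and an \emph{interior gadget} has two terminals $t$ and $b$. We call
\begin{itemize}
\item a top gadget \emph{forcing} if it has no model with $m(b)\ge2$;
\item a bottom gadget \emph{forcing} if it has no model with $m(t)\ge K$;
\item an interior gadget \emph{forcing} if it has no model with both $m(t)\ge K$ and $m(b)\ge2$.
\end{itemize}
A forcing gadget is \emph{minimal} if it stops being forcing when any non-terminal vertex is deleted. An \emph{interval gadget} is one with an interval representation in which $b$, if present, extends to the left of all other intervals, and $t$, if present, extends to the right of all others. We join gadgets \emph{in series} by identifying the terminal $b$ of each with the terminal $t$ of the next. Joining interval gadgets in series gives an interval graph.

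\begin{lemma}\label{lem:top}
There is a forcing interval top gadget with $2K+1$ vertices that has a model with $m(b)\ge1$ and, for every $J>K$, a $J$-model with $m(b)\ge2$.
\end{lemma}

\begin{lemma}\label{lem:bot}
There is a forcing interval bottom gadget with four vertices that has, for every $J\ge K$, a $J$-model with $m(t)\ge J-1$.
\end{lemma}

\begin{lemma}\label{lem:int}
There is an absolute constant $\alpha>0$ such that, for every $k\ge5$, there is a family $\I$ of at least $k^{\alpha k}$ minimal forcing interval interior gadgets, each with at most $k+4$ vertices, with the following properties.
\begin{enumerate}
\item Each has a model with $m(t)\ge K$ and $m(b)\ge1$. We say this model has \emph{type A}.
\item For every $J\ge K$, each has a $J$-model with $m(t)\ge J-1$ and $m(b)\ge2$. We say this model has \emph{type B}.
\item If $I^1,\dots,I^h\in\I$ are joined in series, then the isomorphism type of the resulting graph, with its first and last terminals marked, determines the sequence $I^1,\dots,I^h$.
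\end{enumerate}
\end{lemma}

Delete non-terminal vertices from the gadgets of Lemmas~\ref{lem:top} and~\ref{lem:bot} until they are minimal, and call the results $\Top$ and $\Bot$. Deleting vertices cannot decrease $m$, so they still have the stated models.

\begin{lemma}\label{lem:chain}
Let $G$ be obtained by joining $\Top,I^1,\dots,I^h,\Bot$ in series, where $I^1,\dots,I^h\in\I$. Then $G$ is a $k$-obstruction, is an interval graph, and lies in $\L(\ell)$ for every $\ell>k$.
\end{lemma}
\begin{proof}
The graph is interval because the gadgets are. For $J>K$, take the $J$-models of Lemmas~\ref{lem:top} and~\ref{lem:bot} and $J$-models of type B. At each terminal the two values of $m$ sum to at least $2+(J-1)>J$. So $G$ has a $J$-model by Lemma~\ref{lem:glue}.

Suppose that $G$ has a $K$-model. In $\Top$ we have $m(b)\le1$. Whenever $m(b)\le1$ in one gadget, Lemma~\ref{lem:glue} gives $m(t)\ge K$ in the next. If that gadget is interior, then $m(b)\le1$ there too, because it is forcing. Hence $m(t)\ge K$ in $\Bot$, a contradiction.

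It remains to find a model of $G-v$ for each vertex $v$. By Lemma~\ref{lem:glue}, an initial segment $\Top,I^1,\dots,I^i$ has a model whose last terminal has $m\ge1$, built from models of type A. Likewise, a final segment $I^j,\dots,I^h,\Bot$ has a model whose first terminal has $m\ge K-1$, built from models of type B.

If $v$ is a terminal, then $G-v$ is an induced subgraph of the disjoint union of two such segments, and we are done. Otherwise $v$ lies in a single gadget. By minimality, that gadget minus $v$ has a model in which $m(t)\ge K$ and $m(b)\ge2$, for whichever terminals it has. Lemma~\ref{lem:glue} combines this model with those of the segments before and after it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge10k$ and $h=\lfloor(n-2k-1)/(k+4)\rfloor\ge n/(4k)$. Together, $\Top$ and $\Bot$ have at most $2k+1$ vertices. So every sequence in $\I^h$ gives, by Lemma~\ref{lem:chain}, an obstruction of the required kind with at most $n$ vertices. By Lemma~\ref{lem:int}(3), the sequence is determined by the graph and the locations of the vertices of $\Top$ and $\Bot$ in it. The number of isomorphism types is therefore at least
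\[
|\I|^h/n^{2k+1}\ \ge\ k^{\alpha n/4}/n^{2k+1}.
\]
This is at least $k^{\alpha n/8}$ once $n/k$ exceeds a suitable absolute constant.

For the upper bound, take a $k$-leaf root with at most $n$ leaves, suppress its nodes of degree two, and truncate the edge lengths at $k+1$. The resulting weighted tree has at most $2n$ nodes and still determines the graph. So there are at most $(4k+4)^{2n}$ graphs in $\L(k)$ with at most $n$ vertices. An obstruction is such a graph plus one vertex, so there are at most $2^n(4k+4)^{2n}=k^{O(n)}$ obstructions with at most $n$ vertices.
\end{proof}

\section{Constructing the Gadgets}\label{sec:gadgets}

We use one tool to constrain models and another to build them. The first consists of two consequences of~\eqref{eq:four}. Part (1) appears in~\cite{DLNV}, and part (2) is a variant of a lemma there.

\begin{lemma}\label{lem:order}
The following hold in every model.
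\begin{enumerate}
\item If two adjacent vertices $b,x$ have two non-adjacent common neighbors $y,y'$, then $d(b,x)\le K-1$.
\item Let $x,x'$ be common neighbors of two non-adjacent vertices $t,b$. If some vertex $y$ is adjacent to $b$ and $x$ but not to $x'$, then $d(b,x)<d(b,x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), inequality~\eqref{eq:four} gives $d(y,y')+d(b,x)\le2K$, and $d(y,y')>K$. For (2), it gives
\begin{align*}
d(t,b)+d(x,x')&\le K+\max\{d(b,x),d(b,x')\},\\
d(y,x')+d(b,x)&\le K+\max\{d(b,x'),d(x,x')\}.
\end{align*}
Both $d(t,b)$ and $d(y,x')$ exceed $K$. If $d(b,x)\ge d(b,x')$, then the first line yields $d(x,x')<d(b,x)$ and the second yields $d(b,x)<d(x,x')$, a contradiction.
\end{proof}

The second tool is an integer version of the description of linear leaf powers by intervals~\cite{BHTV}. Fix $J$. Assign to each vertex $v$ a pair of integers $[L_v,R_v]$ with $R_v-L_v\le J$ and $R_v-L_v\equiv J\pmod2$. We allow $R_v<L_v$. Take a long path whose nodes are numbered consecutively. Place $v$ at the end of its own path of length $(J-R_v+L_v)/2$, attached at node $(L_v+R_v-J)/2$. For distinct $u,v$ we then have
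\begin{equation}\label{eq:pairs}
d(u,v)=J+\max\{L_u-R_v,\ L_v-R_u\}.
\end{equation}
So $d(u,v)\le J$ if and only if $L_u\le R_v$ and $L_v\le R_u$. A vertex with the pair $[2,J]$ is a leaf attached to node $1$, and node $1$ itself corresponds to the pair $[1,J+1]$. Hence
\begin{equation}\label{eq:far}
\text{if $b=[2,J]$ and no vertex has the pair $[1,J+1]$, then $m(b)\ge2$.}
\end{equation}

\subsection{The Top Gadget}

As in~\cite{DLNV}, which draws on~\cite{WB}, we use a power of a path.

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Take vertices $u_i$ for $1-K\le i\le K+1$, with $u_i$ adjacent to $u_j$ when $|i-j|\le K$. Let $b=u_0$. Placing $u_i$ at node $i$ of a path gives a model with $m(b)=1$. The intervals $[i,i+K]$ represent the graph, and the interval of $b$ can be extended to the left without creating an edge.

For $1\le j<K$, apply Lemma~\ref{lem:order}(2) with $t=u_{K+1}$, $x=u_j$, $x'=u_{j+1}$ and $y=u_{j-K}$. In every model we get $d(b,u_1)<\dots<d(b,u_K)\le K$. So $d(b,u_1)\le1$, and the gadget is forcing.

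For $J>K$, assign $b=[2,J]$, $u_{K+1}=[J+1,2J+1]$ and
\[
u_i=[i+1,J+i+1]\quad(1\le i\le K),\qquad u_{j-K}=[j+1-J,j+1]\quad(1\le j<K).
\]
By~\eqref{eq:pairs}, the pairs of vertices at distance more than $J$ are $\{u_{K+1},u_i\}$ for $i\le0$, and $\{u_i,u_{j-K}\}$ for $1\le j<i\le K$. These are exactly the non-edges. Finally, $m(b)\ge2$ by~\eqref{eq:far}.
\end{proof}

\subsection{The Bottom Gadget}

Here we keep the diamond of~\cite{DLNV}.

\begin{proof}[Proof of Lemma~\ref{lem:bot}]
Take vertices $t,x,y,y'$ with all edges except $yy'$. This is an interval gadget, and it is forcing by Lemma~\ref{lem:order}(1). Let $\varepsilon\in\{0,1\}$ have the parity of $J$. The pairs $t=[0,J]$, $x=[1-J,1]$, $y=[-\varepsilon,0]$ and $y'=[1,1-\varepsilon]$ define a $J$-model. In it $m(t)\ge J-1$, since $R_v\le1$ for all $v\ne t$.
\end{proof}

\subsection{The Interior Gadgets}

Let $q=\lceil K/2\rceil$ and $q'=\lfloor K/2\rfloor$. Let $F$ be any interval graph on $q'$ vertices, numbered $y_1,\dots,y_{q'}$ in order of right endpoints. For each $j$ there is then a number $\pi(j)\in\{1,\dots,j\}$ such that, for $i<j$, the vertices $y_i,y_j$ are adjacent if and only if $i\ge\pi(j)$. The gadget $I(K,F)$ consists of $F$ and
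\begin{itemize}
\item a clique $X=\{x_1,\dots,x_q\}$, where $x_i$ is adjacent to $y_j$ if and only if $i\le j$;
\item a terminal $t$ with neighborhood $X$;
\item a terminal $b$ adjacent to all other vertices except $t$;
\item if $K$ is even, a vertex $w$ with neighborhood $X\cup\{b\}$.
\end{itemize}
It has at most $K+3$ vertices. It is an interval gadget, as shown by the ordinary intervals $b=[0,q+1]$, $y_j=[\pi(j),j]$, $x_i=[i,q+2]$, $w=[q+1,q+1]$ and $t=[q+2,q+3]$.

\begin{claim}\label{cl:force}
$I(K,F)$ is forcing.
\end{claim}
\begin{proof}
Consider a model with $m(t)\ge K$. Then $d(t,x_i)=K$ for all $i$, so the distances $d(b,x_i)$ all have the same parity. For $j<q$, Lemma~\ref{lem:order}(2) with $y=y_j$ gives $d(b,x_j)<d(b,x_{j+1})$, and the difference is at least $2$ by parity. Moreover, $d(b,x_q)\le2q-1$. For odd $K$ this holds because $K=2q-1$. For even $K$ it follows from Lemma~\ref{lem:order}(1), applied to the common neighbors $y_q,w$ of $b$ and $x_q$. Hence $d(b,x_1)\le1$.
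\end{proof}

\begin{claim}\label{cl:models}
For $K\ge2$, the gadget $I(K,F)$ has a model of type A. For $J\ge K\ge3$, it has a $J$-model of type B.
\end{claim}
\begin{proof}
For $J\ge K$, assign
\[
t=[J+1,2J+1],\qquad x_i=[2i-1,J+1],\qquad y_j=[L_j,R_j],\qquad w=[J,K].
\]
Here $R_j=\min\{2j,K-1\}$, which equals $2j$ unless $K$ is even and $j=q$. The number $L_j\in\{2\pi(j)-1,2\pi(j)\}$ is chosen so that $R_j-L_j\equiv J\pmod 2$.

We check with~\eqref{eq:pairs} that this is a $J$-model of $I(K,F)-b$. The vertices of $X$ are within distance $J$ of each other and of $w$. They are at distance exactly $J$ from $t$, and all other vertices are farther from $t$. Next, $d(x_i,y_j)\le J$ if and only if $2i-1\le R_j$, that is, $i\le j$. For $i<j$, we have $d(y_i,y_j)\le J$ if and only if $L_j\le2i$, that is, $\pi(j)\le i$. Finally, $d(w,y_j)>J$ because $R_j<J$.

Every non-terminal vertex has $1\le L\le J$ and $R\ge1$. So for $J=K$, adding $b=[0,K]$ gives a model of type A.

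For type B, change $x_1$ to $[2,J+2]$ and add $b=[2,J]$. As $K\ge3$, every vertex has $R\ge2$, so $x_1$ and $b$ have the correct neighbors. Now $m(t)=d(t,x_1)=J-1$, and $m(b)\ge2$ by~\eqref{eq:far}.
\end{proof}

The next claim shows that $F$ survives when we pass to a minimal gadget.

\begin{claim}\label{cl:keep}
For $K\ge4$ and every $j$, the gadget $I(K,F)-y_j$ is not forcing.
\end{claim}
\begin{proof}
Suppose first that $j<q$. Once $y_j$ is deleted, $x_j$ and $x_{j+1}$ are true twins. Deleting $x_j$ as well leaves $I(K-2,F-y_j)$, with the inherited numbering. By Claim~\ref{cl:models}, this graph has a $(K-2)$-model with $m(t)\ge K-2$ and $m(b)\ge1$. Lift it, and place $x_j$ at the node of $x_{j+1}$. We obtain a $K$-model with $m(t)\ge K$ and $m(b)\ge3$.

The remaining case is that $K$ is even and $j=q$. Start from the pairs for type A in Claim~\ref{cl:models} and delete $y_q$. Add $1$ to both entries for $t$, for every $x_i$ and for every remaining $y_i$. Keep $w=[K,K]$ and set $b=[2,K]$. Now $x_i=[2i,K+2]$, and each remaining $y_i$ has $L\le K$ and $3\le R\le K-1$. So $w$ and $b$ have the correct neighbors. We still have $m(t)=K$, and $m(b)\ge2$ by~\eqref{eq:far}.
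\end{proof}

When $K=3$ there is only one choice of $F$, so we need a second gadget $D$. It has a triangle $\{t,u,z\}$ and a triangle $\{x_1,x_2,x_3\}$, and every $x_i$ is adjacent to both $u$ and $b$. It also has a vertex $y$ with neighborhood $\{b,x_1\}$ and a vertex $y'$ with neighborhood $\{u,x_3\}$. There are no other edges.

\begin{claim}\label{cl:D}
For $K=3$, the gadget $D$ is a forcing interval gadget with models of types A and B.
\end{claim}
\begin{proof}
Suppose that $m(t)\ge3$. Then $d(t,u)=d(t,z)=3$, so $d(u,z)\le2$ by parity. Since $z$ and $x_3$ are not adjacent, $d(u,x_3)\ge2$. Lemma~\ref{lem:order}(2), applied with $y'$, shows that $d(u,x_1)$ and $d(u,x_2)$ exceed $d(u,x_3)$. So both equal $3$, and $d(b,x_1)$ and $d(b,x_2)$ have the same parity. The same lemma, applied with $y$, gives $d(b,x_1)<d(b,x_2)\le3$. Hence $d(b,x_1)\le1$.

The following pairs give the models.
\begin{center}\small
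\begin{tabular}{l|ccccccccc}
&$b$&$y$&$x_1$&$x_2$&$x_3$&$y'$&$u$&$z$&$t$\\\hline
A, $J=3$&$[0,3]$&$[2,1]$&$[1,4]$&$[3,4]$&$[2,5]$&$[5,4]$&$[4,7]$&$[6,7]$&$[7,10]$\\
B, $J=3$&$[0,3]$&$[3,2]$&$[2,5]$&$[3,4]$&$[3,6]$&$[6,5]$&$[4,7]$&$[7,8]$&$[7,10]$\\
B, $J=4$&$[0,4]$&$[2,2]$&$[2,6]$&$[4,6]$&$[3,7]$&$[7,7]$&$[5,9]$&$[9,9]$&$[9,13]$
\end{tabular}
\end{center}
Lifting gives type B for all larger $J$. The last row is also an interval representation of the required form.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
For $K\ge4$, take one interval graph $F$ on $q'$ vertices from each isomorphism class, and delete non-terminal vertices of $I(K,F)$ until it is minimal. For $K=3$, do the same with $I(3,K_1)$ and with $D$. These gadgets form $\I$. They are interval gadgets, and they inherit properties (1) and (2).

In each of them, $t$ and $b$ lie in the same component. Otherwise we could use type A on the component of $t$ and type B on the rest, and the gadget would not be forcing. Write $v_0,\dots,v_h$ for the terminals of a series $I^1,\dots,I^h$. Every shortest path from $v_0$ to $v_h$ passes through all of them.

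Suppose that $K\ge4$. By Claim~\ref{cl:keep}, the minimal gadget contains all of $F$. Its non-terminal vertices not adjacent to $t$ induce $F$, possibly with one extra isolated vertex. So different graphs $F$ give non-isomorphic gadgets. There are at least two choices of $F$, and there are at least $j!/3^{3j}$ interval graphs on $3j$ vertices~\cite{YP}. Hence $|\I|\ge k^{\alpha k}$ for an absolute constant $\alpha>0$.

For property (3), note that the terminals of each gadget are at distance $2$, which identifies $v_1,\dots,v_{h-1}$. A non-terminal vertex belongs to $I^i$, where $i$ is the largest index such that it is adjacent to $v_i$. This recovers every gadget.

Suppose now that $K=3$, so that $|\I|=2$. The gadget obtained from $I(3,K_1)$ contains both $x_1$ and $x_2$. Indeed, suppose $t$ had a single neighbor $x$. In the model of type B the vertices occupy distinct nodes, so we could move $t$ to the end of a new path of length $3$ from $x$. This would give $m(t)=3$ and $m(b)\ge2$.

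So in this gadget the terminals are at distance $2$ and no vertex separates them. In the gadget obtained from $D$ they are at distance $3$, and the neighbor $u$ of $t$ separates them. Thus $I^i$ comes from $D$ if and only if some neighbor of $v_{i-1}$ separates $v_{i-1}$ from $v_h$. This determines $I^i$ and then $v_i$, and property (3) follows by induction.
\end{proof}

\section{The Structure of All Obstructions}\label{sec:structure}

From now on $k\ge3$. Lafond~\cite{Laf23} showed that a node of very high degree in a root gives rise to a redundant part of the graph. We use this idea, along with his choice of a vertex nearest to that node and the distance labels of~\cite{CJL,Laf23}. The new point is that only $O(k)$ nodes of a model need to be remembered across a cut, however many vertices have neighbors on the other side.

\subsection{The Replacement Lemma}

Let $\Lambda$ be a finite set. A \emph{piece} is a graph $H$ with subsets $A_\lambda\subseteq V(H)$ for $\lambda\in\Lambda$, called its \emph{traces}. A \emph{context} is a graph $C$ whose vertices have labels in $\Lambda$. The graph $H\oplus C$ is their disjoint union, with every vertex of label $\lambda$ joined to all of $A_\lambda$.

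A \emph{profile} is a tree $S$ with functions $\mu_\lambda,\nu_\lambda:V(S)\to\{-1,\dots,K+1\}$ for $\lambda\in\Lambda$, each changing by at most $1$ along every edge. Its \emph{size} is $|V(S)|$. Up to isomorphism, the number of profiles of size at most $\sigma$ is at most
\begin{equation}\label{eq:count}
4^\sigma\bigl((K+3)\,3^\sigma\bigr)^{2|\Lambda|}.
\end{equation}
Write $\bar d=\min\{d,K+1\}$. A model of $H$ \emph{fits} the profile if its tree contains a copy of $S$ as a subtree such that, for all $p\in V(S)$ and $\lambda\in\Lambda$,
\[
\bar d(u,p)\le\nu_\lambda(p)\quad\text{for }u\in A_\lambda,\qquad
\bar d(u,p)\ge\mu_\lambda(p)\quad\text{for }u\in V(H)\setminus A_\lambda.
\]

Let $A$ be a nonempty set of vertices in a model. Take a longest path between two members of $A$, let $r_A$ be half its length, and call its midpoint $c_A$ the \emph{center} of $A$. The center is a node or the middle of an edge. For every point $x$ of the tree,
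\begin{equation}\label{eq:center}
\max_{a\in A}d(a,x)=r_A+d(c_A,x).
\end{equation}
Indeed, all of $A$ is within $r_A$ of $c_A$, and the path from $x$ to one end of the longest path passes through $c_A$.

The \emph{core} of a model of a piece is the smallest subtree that contains the centers of all nonempty traces. It includes any edge whose middle is such a center. If all traces are empty, the core is an arbitrary node. The \emph{profile of the model} consists of the core and the functions
\[
\nu_\lambda(p)=\max_{u\in A_\lambda}\bar d(u,p),\qquad \mu_\lambda(p)=\min_{u\in V(H)\setminus A_\lambda}\bar d(u,p),
\]
where an empty maximum is $-1$ and an empty minimum is $K+1$. A model fits its own profile.

\begin{lemma}\label{lem:replace}
Let $M$ be a model of $H\oplus C$, and let $P$ be the profile of its restriction to $H$, with core $S$. Let $M'$ be a model of another piece $H'$ that fits $P$. Glue the trees of $M$ and $M'$ along $S$, and place $C$ as in $M$ and $H'$ as in $M'$. The result is a model of $H'\oplus C$.
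\end{lemma}
\begin{proof}
Distances within $C$ and within $H'$ are unchanged. Let $w\in V(C)$ have label $\lambda$, let $p$ be the node of $S$ nearest to $w$, and let $u\in V(H')$. In the glued tree, $d(u,w)=d(u,p)+d(p,w)$. Write $A_\lambda$ and $A'_\lambda$ for the traces in $H$ and $H'$.

Suppose that $u\in A'_\lambda$. Then $\nu_\lambda(p)\ge0$, so $A_\lambda$ is nonempty. Its center lies in $S$, so the path from the center to $w$ passes through $p$. Applying~\eqref{eq:center} in $M$ at $p$ and at $w$ gives
\[
\max_{a\in A_\lambda}d(a,p)+d(p,w)=\max_{a\in A_\lambda}d(a,w)\le K.
\]
Hence $\nu_\lambda(p)\le K-d(p,w)$, and so $d(u,w)\le K$.

Suppose that $u\notin A'_\lambda$, so that $d(u,p)\ge\mu_\lambda(p)$. If $\mu_\lambda(p)=K+1$, then $d(u,w)>K$. Otherwise $\mu_\lambda(p)=d(a,p)$ for some $a\in V(H)\setminus A_\lambda$. Then $d(u,w)\ge d(a,p)+d(p,w)\ge d(a,w)>K$.
\end{proof}

We next find cuts with small cores. Let $G=(V,E)$ be a connected chordal graph with at least three vertices. Let $s$ be a simplicial vertex, $s'$ a neighbor of $s$, and $T$ a model of $G-s$. Fix a node $p$ of $T$ and a vertex $z$ of $G-s$ nearest to $p$. A \emph{$p$-set} is a nonempty set $X\subseteq V\setminus\{s,s'\}$ such that every path in $T$ from $X$ to $V\setminus(X\cup\{s\})$ contains $p$.

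Put $j_0=\bar d_T(p,z)$ and $\Lambda=\{*\}\cup\{j_0,\dots,K+1\}$. We make $G[X]$ a piece with the traces
\[
A_*=X\cap N(s),\qquad A_j=\{u\in X: d_T(u,p)+j\le K\}.
\]
Give $s$ the label $*$, and give every other $w\notin X$ the label $\bar d_T(p,w)$. Then $G=G[X]\oplus(G-X)$. Some trace is nonempty because $G$ is connected.

\begin{lemma}\label{lem:core}
Let $X$ be a $p$-set. In any model of any induced subgraph of $G$ that contains $X\cup\{z\}$, the core of $G[X]$ has at most $4K+1$ nodes, and one of them is within distance $K$ of $z$.
\end{lemma}
\begin{proof}
Let $A=A_{j_0}$. The traces $A_j$ form a decreasing chain. Also $A_*\subseteq A$, because every neighbor of $s$ in $X$ is adjacent to $s'$ by a path of $T$ through $p$. By the triangle inequality in $T$, we have $A\subseteq N[z]$.

Now work in the given model. By~\eqref{eq:center}, $r_A+d(c_A,z)\le K$. For nonempty sets $B\subseteq B'$, applying~\eqref{eq:center} to $B$ at the point $c_{B'}$ gives $d(c_B,c_{B'})\le r_{B'}-r_B$. So the centers of the nonempty $A_j$ lie on a walk of length at most $r_A\le K$ that starts at $c_A$. The center of $A_*$, if there is one, is within $K$ of $c_A$. All the centers are thus connected by at most $4K$ half-edges, and the core has at most $4K$ edges.
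\end{proof}

Let $\Pi$ be the bound~\eqref{eq:count} for $\sigma=4K+1$ and $|\Lambda|=K+3$. Then $\Pi=2^{O(k^2)}$.

\subsection{Bounded Degree}

We use a descending chain of sets of profiles, in the manner of Lagergren and Arnborg~\cite{LA}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $G$ be a $k$-obstruction. We may assume that $G$ is chordal, since otherwise it is a cycle. Choose $s$, $s'$ and $T$ as above, with every leaf of $T$ carrying a vertex. Fix a node $p$, with nearest vertex $z$.

All but at most two components of $T-p$ carry neither $z$ nor $s'$. Let $X_1,\dots,X_e$ be the sets of vertices that these components carry. Each $W_i=X_1\cup\dots\cup X_i$ is a $p$-set. Let $\Prof_i$ be the set of profiles of size at most $4K+1$ that some model of $G[W_i]$ fits. The traces of $W_{i+1}$ restrict to those of $W_i$, so $\Prof_{i+1}\subseteq\Prof_i$.

We claim that this inclusion is strict. Let $C=G-W_{i+1}$. By minimality, the graph $G-X_{i+1}=G[W_i]\oplus C$ has a model. Let $P$ be the profile of its restriction to $W_i$. By Lemma~\ref{lem:core}, $P\in\Prof_i$. If $P\in\Prof_{i+1}$, then Lemma~\ref{lem:replace} gives a model of $G[W_{i+1}]\oplus C=G$, which is impossible.

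Hence $e\le\Pi+1$, and $T$ has maximum degree at most $\Pi+3$. A node carries at most two vertices, since among three there would be two true twins of $G$. So every vertex other than $s$ has degree at most
\[
\Delta=2(K+1)(\Pi+3)^K+1=2^{O(k^3)}.
\]
The degree of $s$ is at most that of $s'$, because $s$ is simplicial.

Finally, a connected graph of bounded degree with no long induced path has boundedly many vertices. So a hereditary class that excludes a path contains only finitely many $k$-obstructions.
\end{proof}

\subsection{Finite Generation}

With the degree bounded, we can argue as in the theory of graph reduction~\cite{ACPS}.

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
We consider only fragments $(H,Z)$ with $|Z|\le\Delta$. Regard such a fragment as a piece whose traces are all the subsets of $Z$, indexed by the subsets of $\{1,\dots,|Z|\}$. For $v\in V(H)$, regard $H-v$ as a piece by removing $v$ from each trace. As $Z$ is a clique, the core of any model of one of these pieces has at most $\Delta K+1$ nodes.

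Let $\Prof(H)$ be the set of profiles of size at most $\Delta K+1$ that some model of $H$ fits. By Lemma~\ref{lem:replace}, if $\Prof(H)=\Prof(H')$, then for every context $C$ the graph $H\oplus C$ has a model if and only if $H'\oplus C$ has one. Define the \emph{type} of a fragment to be
\[
\bigl(|Z|,\ \Prof(H),\ \{\Prof(H-v):v\in V(H)\}\bigr).
\]
The graph $H\oplus C$ is an obstruction exactly when it has no model but all the graphs $(H-v)\oplus C$ and $H\oplus(C-w)$ have one. So replacing a fragment by another of the same type preserves being an obstruction. It also preserves chordality, since we glue along a clique.

By~\eqref{eq:count}, there is a computable bound $\tau$ on the number of types. The type of a fragment is computable too. Indeed, in a model that fits a profile, we may delete unused branches outside $S$ and shorten unused paths outside $S$ to length $K+1$. This leaves finitely many trees to try.

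Put $n_k=\Delta^{\tau+3}$. Let $\mathcal B_k$ consist of the chordal obstructions with at most $n_k$ vertices. Let $\mathcal R_k$ consist of the rules whose two fragments have the same type and at most $n_k$ vertices each. Every graph generated from these sets is a chordal obstruction.

Conversely, let $G$ be a chordal obstruction with more than $n_k$ vertices. By induction, it suffices to obtain $G$ from a smaller chordal obstruction by one rule. Partition $V(G)$ into layers according to the distance from a fixed vertex. Let $v$ lie in the last layer, say layer $\rho$. Since the degree is at most $\Delta$, we have $\rho\ge\tau+2$.

For $\rho-\tau-1\le i\le\rho-1$, let $U_i$ be the component containing $v$ of the subgraph induced by the layers after layer $i$. Its neighborhood $Z_i$ lies in layer $i$. Moreover, $Z_i$ is a clique. Otherwise two non-adjacent members would be joined by an induced path through $U_i$ and by another through the earlier layers, and these would form a chordless cycle. Each member of $Z_i$ has a neighbor in $U_i$, so $|Z_i|\le\Delta$.

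Let $H_i=G[U_i\cup Z_i]$, and order $Z_i$ arbitrarily. Only vertices of $Z_i$ have neighbors outside $H_i$. All of $H_i$ is within distance $\tau+2$ of any vertex of $Z_i$, so $H_i$ has at most $n_k$ vertices. The $\tau+1$ graphs $H_i$ are strictly nested, and two of the fragments $(H_i,Z_i)$ have the same type. Replacing the larger by the smaller gives a smaller chordal obstruction, and the reverse replacement is a rule of $\mathcal R_k$.
\end{proof}

\section{Recognizing $k$-Leaf Powers}\label{sec:fpt}

We add the vertices one at a time, as in iterative compression~\cite{RSV}. The model of the previous graph supplies the cuts for a dynamic program on the next.

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We reject graphs that are not chordal and treat components separately. A connected chordal graph can be built by adding simplicial vertices one at a time while staying connected. If an intermediate graph has no model, we reject. So it suffices to solve the following problem: given $G$, $s$, $s'$ and a model $T$ of $G-s$ with $O(Kn)$ nodes, as in Section~\ref{sec:structure}, find a model of $G$ with $O(Kn)$ nodes or decide that $G$ has no model.

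Two models \emph{agree} on a set of vertices if they give the same distances within it. In that case the subtrees spanned by the set are isomorphic. A family of models of $G[X]$ is \emph{complete} if, for every model $M$ of $G$, some model of $G$ agrees with a member of the family on $X$ and with $M$ on $V\setminus X$. For a single vertex, the one-node model forms a complete family.

Root $T$ at the node of $s'$ and process it from the leaves up. At a node $p$, we have one set of vertices for each nonempty child subtree, and a singleton for each vertex other than $s'$ at $p$. Any union of these sets is a $p$-set, and we merge them two at a time. In this way $V\setminus\{s,s'\}$ is built from singletons by $n-3$ unions $X=X'\cup X''$, where $X'$ and $X''$ are disjoint $p$-sets for a common node $p$. Given complete families for $X'$ and $X''$, we compute one for $X$ in two steps.

\emph{Shrinking.} In each of the two families, discard the models whose core has more than $4K+1$ nodes. By Lemma~\ref{lem:core}, these agree with no model of $G$. Of the others, keep one for each profile. By Lemma~\ref{lem:replace}, the families remain complete. Each now has at most $\Pi$ members.

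\emph{Combining.} Consider each pair $F',F''$ of remaining models of $G[X']$ and $G[X'']$, with cores $S',S''$. Enumerate all trees $S^*$ with at most $10K+2$ nodes, together with all embeddings of $S'$ and $S''$ as subtrees of $S^*$. Glue $F'$ to $S^*$ along $S'$, and $F''$ to $S^*$ along $S''$. Keep the result if it is a model of $G[X]$. There are at most $\Pi^2K^{O(K)}=2^{O(k^2)}$ candidates.

To see that the new family is complete, let $M$ be a model of $G$. Use completeness for $X'$ and then for $X''$. This gives a model of $G$ that agrees with some $F'$ on $X'$, with some $F''$ on $X''$, and with $M$ outside $X$. In this model, Lemma~\ref{lem:core} puts both cores within distance $K$ of the same vertex $z$. So they lie in a subtree $S^*$ with at most $10K+2$ nodes.

Apply Lemma~\ref{lem:replace} to move $X'$ into a fresh copy of $F'$, glued along $S'$. This does not move $X''$ or its core. Apply the lemma again to move $X''$ into a fresh copy of $F''$, glued along $S''$. The resulting model of $G$ agrees with $M$ outside $X$ and with one of our candidates on $X$, as required.

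Each union adds $O(K)$ nodes, so all the models have $O(Kn)$ nodes. At the end we have a complete family of $2^{O(k^2)}$ models of $G-\{s,s'\}$. For each, we try all ways to place $s'$, and then $s$, at the end of a new path of length between $0$ and $K$ attached to the current tree. As $s'$ has a neighbor in $G-s$ and $s$ is adjacent to $s'$, this finds a model of $G$ whenever one exists.

Profiles can be compared by brute force in time $K^{O(K)}$, and all other operations on a candidate take polynomial time. The total time is $2^{O(k^2)}n^{O(1)}$.
\end{proof}

\section{Conclusion}

For $k\ge5$, the $k$-obstructions are as numerous as they could be, up to a constant in the exponent, and they still have a finite description. Several questions remain.

First, the sets $\mathcal B_k$ and $\mathcal R_k$ are computable but enormous. We have not found a list of rules short enough to write down, even for $k=5$. Nor do we know whether the degree bound $2^{O(k^3)}$ can be made polynomial in $k$.

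Second, Theorem~\ref{thm:main} shows that $\L(\ell)$ contains infinitely many $k$-obstructions whenever $\ell>k\ge5$. The classes $\L(\ell)$ are not nested~\cite{WB}, so the question also makes sense for $\ell<k$, and we have not settled it there. We also do not know for which $k$ there are infinitely many obstructions among unit interval graphs or ptolemaic graphs. By Theorem~\ref{thm:degree}, in each of these cases it suffices to decide whether the obstructions in the class have bounded diameter.

\end{document}
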